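\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}

\newcommand{\ar}{\leftarrow}
\newcommand{\no}{\mathit{not}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\comp}{\mathrm{COMP}}
\newcommand{\val}{\mathit{val}}
\newcommand{\mg}{mini-\textsc{gringo}}
\newcommand{\edge}[1]{\xrightarrow{#1}}

\title{Externally Tight Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fandinno, Lifschitz and Temple proved that completion correctly describes the
input-output behavior of every locally tight program. We obtain the same
conclusion under a weaker hypothesis, ``external tightness,'' which allows the
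completion to have models that are not stable. This hypothesis is optimal: it is
the weakest sufficient condition on signed dependency graphs that is preserved,
as local tightness is, under homomorphic preimages. We also determine what can
be achieved by other means. Local and external tightness are $\Pi^1_1$-complete,
but the correctness of completion is $\Pi^1_2$-complete, so that no condition
forbidding infinite walks in an arithmetical graph is both necessary and
sufficient. The hypothesis can be dropped altogether if completion is
strengthened using one binary predicate, the same for all programs. No number of
unary predicates would do.
\end{abstract}

\section{Introduction}

The completion of a logic program \citep{clark} treats the rules for each
predicate as a definition of that predicate. Every stable model satisfies the
completion, and \citet{fages} showed that the converse holds in the absence of
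infinite chains of positive dependencies. The proof assistant \textsc{anthem}
\citep{anthem2} relies on a version of this fact for programs with arithmetic,
input, and private predicates, which are not part of the output. In that setting,
private predicates are existentially quantified in the completion. The resulting
sentence describes the public parts of the stable models if the program is tight
\citep{fan20}, and more generally if it is \emph{locally tight}, that is, if
there are no infinite chains of positive dependencies between ground atoms
\citep[Theorem~2]{flt}.

Local tightness excludes many programs for which the completion is nevertheless
correct. Our running example is the program
\begin{align}
\{\mathit{locked}(R_1,R_2)\} &\ar \mathit{door}(R_1,R_2),\label{r1}\\
\mathit{reach}(R) &\ar \mathit{entrance}(R),\\
\mathit{reach}(R_2) &\ar \mathit{reach}(R_1)\land\mathit{door}(R_1,R_2)
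   \land\no\ \mathit{locked}(R_1,R_2),\\
\mathit{secure}(R) &\ar \mathit{vault}(R)\land\no\ \mathit{reach}(R),\\
&\ar \mathit{vault}(R)\land\no\ \mathit{secure}(R).\label{r5}
\end{align}
It chooses doors to lock so that no vault can be reached from an entrance. The
input predicates are $\mathit{door}/2$, $\mathit{entrance}/1$ and
$\mathit{vault}/1$, and the output predicate is $\mathit{locked}/2$. If two rooms
are connected by doors in both directions then the program is not locally tight.
Its completed definitions may allow these rooms to be ``reachable'' merely
because each is reachable from the other. But this error does not affect the
output: a choice of locks that protects the vaults when too many rooms are
counted as reachable protects them in reality. On the other hand, if we delete
$\no$ from~\eqref{r5}, so that the vaults are required to be reachable, then the
completion gives wrong answers.

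Fages' theorem has been generalized in many ways
\citep{babovich,erdem,linzhao,leemeng,lifyang}. These generalizations, like the
theorem on locally tight programs, give conditions under which a model of the
completion is itself stable. They cannot justify the use of completion in our
example, where a model may have to be changed before it becomes stable.

In this paper we define \emph{externally tight} programs, and prove that
completion is correct for them (Theorem~\ref{t1}). All locally tight programs are
externally tight, and so is program \eqref{r1}--\eqref{r5}. We then prove a
converse (Theorem~\ref{t2}): every dependency graph that violates our condition,
finite or infinite, is a homomorphic image of the graph of a program for which
completion fails.

One may wish for more: a condition that is necessary and sufficient for each
individual program, or a theorem with no hypothesis. Theorem~\ref{t3} shows that
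no condition of the logical form of local tightness achieves the former. It also
shows that there is no algorithm for checking local tightness; the lack of one is
noted by \citet{anthem2} and \citet{heuer}. As for the latter, translations that
apply to arbitrary programs are known. They record the stages or the order of
derivations by auxiliary symbols associated with the predicates of the program
\citep{wallace,asuncion,heuer}. Theorem~\ref{t4} shows that a single binary
symbol, whose interpretation depends neither on the program nor on the model, is
enough, and that unary symbols are not.

Section~\ref{s:back} contains the necessary definitions. The results are stated
in Sections~\ref{s:ext}--\ref{s:beyond}. Theorem~\ref{t1} follows from a lemma on
converting models of the completion into stable models, which is stated in
Section~\ref{s:ml} and proved in Section~\ref{s:mlproof}.
Sections~\ref{s:p1}--\ref{s:p4} contain the proofs of the theorems.

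\section{Background}\label{s:back}

Except for Section~\ref{s:ground}, terminology and notation are those of
\citet{flt}.

\subsection{Programs with input and output}

The \emph{precomputed terms} of the language \mg\ are numerals and countably many
symbolic constants. They are totally ordered, with numerals in their usual order.
Terms are built from precomputed terms and variables using arithmetic operations,
absolute value and intervals. A ground term~$t$ has a finite set~$[t]$ of
precomputed \emph{values}, and similarly for tuples. An arithmetic operation
applied to a symbolic constant has no values. An atom is \emph{precomputed} if
its arguments are.

A \emph{literal} has the form $\no^k A$, where $A$ is an atom and $k\in\{0,1,2\}$
is the number of negations. The body of a rule is a conjunction of literals and
comparisons. The head is an atom, an atom in braces (a \emph{choice rule}), or
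empty (a \emph{constraint}). A program is a finite set of rules. An
\emph{instance} of a rule is obtained by substituting precomputed terms for its
variables. The translation~$\tau$ turns an instance into a propositional
implication. It replaces a body literal $\no^k p(\mathbf t)$ by
$\bigvee_{\mathbf r\in[\mathbf t]}\neg^k p(\mathbf r)$, and a comparison by $\top$
or $\bot$ according to whether it holds for some values of its terms. The heads
$p(\mathbf t)$ and $\{p(\mathbf t)\}$ become the conjunctions, over
$\mathbf r\in[\mathbf t]$, of $p(\mathbf r)$ and of
$p(\mathbf r)\lor\neg p(\mathbf r)$; the empty head becomes~$\bot$. The stable
models of a program are the stable models, in the sense of \citet{ferraris}, of
the set of these implications.

An \emph{io-program} $\Omega=(\Pi,\mathit{PH},\mathit{In},\mathit{Out})$ consists
of a program~$\Pi$, a finite set of symbolic constants called
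\emph{placeholders}, and disjoint finite sets of \emph{input} and \emph{output}
predicate symbols. Input symbols do not occur in heads. Input and output symbols
are \emph{public}; the other predicate symbols of~$\Pi$ are \emph{private}. The
same adjectives are applied to atoms, and $\PP^{in}$ is the set of input atoms
in~$\PP$.

An \emph{input} is a pair $(v,\I)$, where $v$ maps placeholders to precomputed
terms that are not placeholders, and $\I$ is a set, possibly infinite, of
precomputed input atoms without placeholders. We write $v(\cdot)$ for the result
of replacing each placeholder~$c$ by~$v(c)$. An \emph{io-model} for this input is
the set of public atoms of a stable model of $v(\Pi)\cup\I$.

\subsection{Completion}

The signature $\sigma_0$ has a sort \emph{general} with a subsort \emph{integer}.
It contains precomputed terms, the functions $+,-,\times,|\ |$ on integers,
comparisons, and predicate symbols. For a set~$\J$ of precomputed atoms,
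$\J^\uparrow$ is the interpretation in which the two sorts consist of the
precomputed terms and the numerals, the true atoms are those in~$\J$, and the
other symbols have their standard meaning. The interpretation $\J^v$ differs from
it only in that each placeholder~$c$ denotes~$v(c)$. Thus $\J^v\models F$ iff
$\J^\uparrow\models v(F)$.

With every tuple $\mathbf t$ of terms one associates a formula
$\val_{\mathbf t}(\mathbf V)$. It commutes with substituting precomputed terms for
variables, and for ground~$\mathbf t$ we have
$\J^\uparrow\models\val_{\mathbf t}(\mathbf r)$ iff $\mathbf r\in[\mathbf t]$
\citep[Lemmas~10 and~12]{flt}. The translation $\tau^B$ of rule bodies replaces
$\no^k p(\mathbf t)$ by
$\exists\mathbf V(\val_{\mathbf t}(\mathbf V)\land\neg^k p(\mathbf V))$, and treats
comparisons in a similar way. The \emph{completed definition} of an output or
private symbol~$p$ is
\begin{equation}\label{cdef}
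\forall\mathbf V\,(p(\mathbf V)\leftrightarrow B_p(\mathbf V)).
\end{equation}
Here $B_p(\mathbf V)$ is a disjunction with one term
$\exists\mathbf U(\val_{\mathbf t}(\mathbf V)\land\tau^B(\mathit{Body}))$ for each
rule $p(\mathbf t)\ar\mathit{Body}$, where $\mathbf U$ lists the variables of the
rule. Choice rules contribute similar terms, with the additional conjunct
$\neg\neg p(\mathbf V)$. Let $C_\Omega$ be the conjunction of
sentences~\eqref{cdef} and of the universal closures of
$\neg\tau^B(\mathit{Body})$ for all constraints. The \emph{completion}
$\comp[\Omega]$ is obtained from $C_\Omega$ by turning the private symbols into
existentially quantified predicate variables.

We will say that completion is \emph{adequate} for $\Omega$ and $(v,\I)$ if a
set~$\PP$ of precomputed public atoms with $\PP^{in}=\I$ is an io-model exactly
when $\PP^v\models\comp[\Omega]$.

\subsection{Grounding}\label{s:ground}

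An \emph{elementary program} is a set, possibly infinite, of rules
$H\ar L_1\land\dots\land L_n$, where $H$ is a precomputed atom or~$\bot$, and the
$L_i$ are literals with precomputed atoms. Rules with the head~$\bot$ are
constraints. A pair $(X,Y)$ of sets of atoms \emph{satisfies} the literal~$A$ if
$A\in X$, the literal $\no\ A$ if $A\notin Y$, and the literal $\no\ \no\ A$ if
$A\in Y$. For an elementary program~$\Gamma$, let $T(X,Y)$ be the set of atoms
that are heads of rules whose bodies are satisfied by $(X,Y)$. This operator is
monotone in~$X$. Its least fixpoint for a given~$Y$ is
\[
\gamma(Y)=\textstyle\bigcup_n X_n,\quad\text{where }X_0=\emptyset,\
X_{n+1}=T(X_n,Y).
\]
A set~$M$ \emph{violates} a constraint if $(M,M)$ satisfies its body. A set~$M$
that violates no constraint of~$\Gamma$ is a \emph{supported model} if
$T(M,M)=M$, and a \emph{stable model} if $\gamma(M)=M$. The latter is the usual
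definition \citep{ltt,ferraris}. Stable models are supported.

The \emph{grounding} of $\Omega$ for $(v,\I)$ is the elementary program obtained
from the instances of the rules of $v(\Pi)$ as follows. Keep an instance only if
$\I$ satisfies the $\tau$-translations of all its comparisons and input literals,
and delete these from its body. Replace each remaining occurrence of an atom
$p(\mathbf t)$ by $p(\mathbf r)$ with $\mathbf r\in[\mathbf t]$, in all possible
ways. Finally, replace $\{A\}\ar\mathit{Body}$ by
$A\ar\mathit{Body}\land\no\ \no\ A$.

\subsection{Review: locally tight programs}

The \emph{positive dependency graph} of $\Omega$ for an input has an edge from an
atom~$H$ to an atom~$A$ if $A$ occurs without negation in the body of a rule of
the grounding with the head~$H$. The program is \emph{locally tight} on this input
if that graph has no infinite walks.\footnote{The graph of \citet{flt} differs in
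two details. It may have extra edges, from instances in which some literal has no
values; this only makes their hypothesis stronger. It also omits atoms that
contain placeholders. Those atoms must be kept, because variables range over all
precomputed terms. Otherwise the program $p(X)\ar p(X)\land\no\ d(X)$,
$q\ar p(X)$, with a placeholder~$h$, input symbol $d/1$ and output symbol $q/0$,
would be locally tight for $\I=\{d(t):t\neq h\}$, although its completion allows
$q$ to be true.}
Theorem~2 of \citet{flt} says that completion is then adequate.

\section{Externally tight programs}\label{s:ext}

A \emph{signed graph} is a countable directed graph whose edges are labeled $0$,
$1$ or~$2$; parallel edges with different labels are allowed. It has a
vertex~$\bot$ without incoming edges. The other vertices are called \emph{atoms},
and each is classified as \emph{output} or \emph{private}. A finite walk is
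\emph{even} or \emph{odd} according to the sum of its labels. Empty walks are
allowed.

The \emph{signed dependency graph} of an elementary program has as vertices $\bot$
and the atoms occurring in the program. It has an edge $H\edge{k}A$ whenever
$\no^kA$ occurs in the body of a rule with the head~$H$. The signed dependency
graph of an io-program for an input is that of its grounding.

We say that an atom \emph{depends on} a set~$X$ of atoms if there is a walk from
it to a member of~$X$. We write $A\succ B$ if there are both an even and an odd
walk from~$A$ to~$B$. The set~$X$ is \emph{harmless} if
\begin{itemize}
\item[(H1)] no output atom depends on $X$;
\item[(H2)] every walk from $\bot$ to a member of $X$ is even;
\item[(H3)] there is no infinite sequence $A_0\succ A_1\succ\cdots$ of atoms that
depend on $X$.
\end{itemize}
The empty set is harmless, and so is any subset of a harmless set.

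An atom is \emph{loose} if it begins an infinite walk with all labels~$0$. A
signed graph is \emph{externally tight} if the set of its loose atoms is harmless.
An io-program is externally tight on an input if its signed dependency graph for
that input is. Local tightness means that there are no loose atoms, so that it
implies external tightness.

Condition (H1) keeps nonterminating recursion away from the output. Condition
(H2) says that believing too many loose atoms can only make constraints harder to
satisfy. Condition (H3) is order-consistency \citep{sato,fages}, imposed only on
the part of the program that depends on loose atoms. It excludes, for instance,
the program $p\ar p$, $p\ar\no\ p$, which has a supported model but no stable
model.

\begin{theorem}\label{t1}
Let $\Omega$ be an io-program that is externally tight on an input $(v,\I)$. For
every set $\PP$ of precomputed public atoms, the following are equivalent:
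\begin{itemize}
\item[(a)] $\PP$ is an io-model of $\Omega$ for $(v,\I)$;
\item[(b)] $\PP^{in}=\I$ and $\PP^\uparrow\models v(\comp[\Omega])$;
\item[(c)] $\PP^{in}=\I$ and $\PP^v\models\comp[\Omega]$.
\end{itemize}
\end{theorem}

A \emph{homomorphism} of signed graphs maps $\bot$ to $\bot$, output atoms to
output atoms, private atoms to private atoms, and edges to edges with the same
label. It maps loose atoms to loose atoms and preserves the parity of walks.
Consequently, if $G'$ has a homomorphism to an externally tight graph then $G'$ is
externally tight. In other words, external tightness is \emph{preserved under
homomorphic preimages}. The same is true of local tightness, and this is why it is
implied by tightness.

Preservation gives a syntactic test for external tightness. The \emph{signed
predicate graph} of~$\Omega$ has the output and private symbols as its atoms. It
has an edge $p\edge{k}q$ if a rule with~$p$ in the head has a body literal
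$\no^kq(\mathbf t)$, similar edges from~$\bot$ for constraints, and a loop
$p\edge{2}p$ if $p$ occurs in the head of a choice rule. Erasing arguments is a
homomorphism from the signed dependency graph, for any input, to this graph.

\begin{corollary}\label{c1}
If the signed predicate graph of $\Omega$ is externally tight then completion is
adequate for $\Omega$ and every input.
\end{corollary}

In a finite graph, (H3) says that no odd closed walk passes through an atom that
depends on~$X$. Indeed, such a walk gives $A\succ A$, and conversely an infinite
$\succ$-sequence must repeat an atom. The hypothesis of Corollary~\ref{c1} can
therefore be checked in linear time, by computing reachability and strongly
connected components in the subgraph of edges labeled~$0$ and in the graph of
pairs (vertex, parity).

The signed predicate graph of program \eqref{r1}--\eqref{r5} has the edges
\[
\bot\edge{1}\mathit{secure}\edge{1}\mathit{reach}\edge{1}\mathit{locked},\qquad
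\mathit{reach}\edge{0}\mathit{reach},\qquad
\mathit{locked}\edge{2}\mathit{locked}.
\]
The only loose atom is $\mathit{reach}$. The output does not depend on it, every
walk from $\bot$ to it is even, and there are no odd closed walks. So completion
is adequate for all inputs. The same test applies to the usual way of requiring a
relation to be acyclic, by a private transitive closure and the constraint
$\ar\mathit{path}(X,X)$.

The next theorem shows that conditions (H1)--(H3) cannot be relaxed.

\begin{theorem}\label{t2}
For any signed graph $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is externally tight;
\item[(b)] completion is adequate for every io-program and input whose signed
dependency graph has a homomorphism to $G$.
\end{itemize}
If $G$ is finite then the equivalence remains true when (b) is restricted to
propositional programs and injective homomorphisms.
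\end{theorem}

Thus any condition on signed dependency graphs that guarantees adequacy and is
preserved under homomorphic preimages implies external tightness. For finite
graphs, it is enough to assume preservation under isomorphism and passing to
subgraphs. Corollary~\ref{c1} is optimal without any such assumption: if a finite
graph is not externally tight then it is, up to renaming, the signed predicate
graph of a program for which completion is inadequate. To see this, take the
propositional counterexample given by Theorem~\ref{t2}, and supply the missing
vertices and edges by rules with the comparison $0=1$ in the body. Note also that
in the absence of private atoms, (H1) makes external tightness the same as local
tightness. In that case Theorem~\ref{t2} shows that the hypothesis of \citet{flt}
is already optimal.

Theorem~\ref{t2} is similar in spirit to the result of \citet{py}, according to
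which the absence of odd cycles is the exact structural condition for the
existence of fixpoints of Datalog programs with negation.

\section{Equivalence of io-programs}\label{s:equiv}

Theorem~\ref{t1} immediately gives the following extension of the criterion for
equivalence due to \citet[Theorem~3]{flt}.

\begin{corollary}
Let $\Omega$ and $\Omega'$ have the same placeholders, input symbols and output
symbols, and let both be externally tight on all inputs from a set $\mathit{Dom}$.
They have the same io-models for all these inputs iff
$\PP^v\models\comp[\Omega]\leftrightarrow\comp[\Omega']$ whenever $\PP$ is a set of
precomputed public atoms and $(v,\PP^{in})\in\mathit{Dom}$.
\end{corollary}

This criterion is second-order. The present implementation of \textsc{anthem}
reduces it to first-order reasoning only for programs without private recursion
\citep{anthem2}, and we do not remove that restriction here. What external
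tightness provides is that any extents of the private predicates that satisfy
$C_\Omega$ can serve as witnesses. There is no need to prove their minimality.

\section{Beyond dependency graphs}\label{s:beyond}

External tightness is not necessary for the adequacy of completion for an
individual program. For example, completion is adequate for the program $p\ar p$,
$\ar p$ with the output symbol~$p/0$. The following theorem shows that gaps of
this kind are unavoidable. In it we assume that precomputed terms are coded by
natural numbers so that numerals and the order are computable.

\begin{theorem}\label{t3}
For io-programs without placeholders and input symbols,
\begin{itemize}
\item[(a)] local tightness and external tightness are $\Pi^1_1$-complete;
\item[(b)] the adequacy of completion is $\Pi^1_2$-complete.
\end{itemize}
\end{theorem}

A $\Pi^1_2$-complete set is not $\Pi^1_1$. Hence adequacy is not equivalent to the
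absence of infinite walks in any graph that is arithmetically definable from the
program. This remains true if the graph may depend on a model of~$C_\Omega$ and
the condition is imposed for all such models. Part~(a) is analogous to the theorem
of \citet{cholak} on local stratification.

We now turn to arbitrary programs. A \emph{numbering} is the graph of a bijection
from the precomputed terms to the nonnegative numerals. Let $e/2$ be a predicate
symbol that is not used in programs. We say that the order on precomputed terms
\emph{has long runs} if, for every~$n$, some interval of it contains at least~$n$
symbolic constants and no numerals. This is the case for the order used by
\textsc{gringo}, in which symbolic constants follow all numerals.

\begin{theorem}\label{t4}
\begin{itemize}
\item[(a)] For every io-program $\Omega$ one can construct a first-order sentence
$W_\Omega$ such that, if $C_\Omega$ is replaced by $C_\Omega\land W_\Omega$ in the
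definition of completion and $e/2$ is interpreted as an arbitrary numbering, then
conditions (a)--(c) of Theorem~\ref{t1} are equivalent for all inputs.
\item[(b)] Assume that the order has long runs. There is an io-program without
placeholders and private symbols for which no monadic second-order sentence $F$
over $\sigma_0$ has the following property: a finite set $\PP$ of precomputed
public atoms is an io-model for the input $\PP^{in}$ iff $\PP^\uparrow\models F$.
\end{itemize}
\end{theorem}

Being a numbering is a first-order property, so that $e/2$ in part~(a) can be
bound either existentially or universally. For a program without private symbols,
adequacy for an input amounts to the truth of the first-order sentence
$C_\Omega\to W_\Omega$ in all interpretations~$\PP^v$ with that input, expanded by
a numbering. So private symbols are essential in Theorem~\ref{t3}(b).

Part~(a) uses the standard arithmetization of derivations; compare \citet{mnr}
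and the encoding predicates of \citet{zhang}. Its interest is that it matches the
lower bound in part~(b). That bound is related to first-order undefinability
results for stable models \citep{chen}, but it allows arithmetic, order, and
arbitrary quantification over unary predicates.

\section{Main lemma}\label{s:ml}

In this section and the next, $\Gamma$ is an elementary program whose atoms are
classified as output or private. Graph terminology refers to its signed dependency
graph.

\begin{mainlemma}
Let $M$ be a supported model of $\Gamma$. If the set $M\setminus\gamma(M)$ is
harmless then $\Gamma$ has a stable model with the same output atoms as $M$.
\end{mainlemma}

The hypothesis concerns only those atoms of the given model that have no
derivation. When there are none, $M$ is itself stable; this is the situation
covered by the earlier generalizations of Fages' theorem.

The proof uses two known ideas. One is that a ``signing'' makes the stable model
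operator monotone \citep{kunen,turner}. The other is the decomposition of an
order-consistent program into signed parts \citep{splitting}. We use the first to
move from~$M$ to a stable model in a direction that cannot violate constraints.

\section{Proof of the Main Lemma}\label{s:mlproof}

\begin{lemma}\label{l:loose}
If $M$ is a supported model of $\Gamma$ then $\gamma(M)\subseteq M$, and every
atom in $M\setminus\gamma(M)$ is loose.
\end{lemma}

\begin{proof}
The set $M$ is a fixpoint of $T(\cdot,M)$, and $\gamma(M)$ is the least one. An
atom in $M\setminus\gamma(M)$ is the head of a rule whose body is satisfied by
$(M,M)$ but not by $(\gamma(M),M)$. That body contains, without negation, an atom
from $M\setminus\gamma(M)$. Hence an edge labeled~$0$ leads from every member of
this set to a member of this set.
\end{proof}

A set $D$ of atoms is \emph{closed} if all edges that begin in~$D$ end in~$D$. For
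such a set, $T(X,Y)\cap D$ is determined by $X\cap D$ and $Y\cap D$. By induction
on the stages of the least fixpoint,
\begin{equation}\label{local}
\gamma(Y)\cap D=\gamma(Y\cap D)\cap D.
\end{equation}
A \emph{solution on $D$} is a set $S\subseteq D$ such that $\gamma(S)\cap D=S$.

\begin{lemma}\label{l:ext}
Let $D\subseteq D'$ be closed sets, and let $S$ be a solution on $D$. Assume that
$D'\setminus D$ is partitioned into $R_0$ and $R_1$ so that the label of every edge
from $R_i$ to $R_j$ is congruent to $i+j$ modulo~$2$. Order the set
$\mathcal L=\{Y\subseteq D':Y\cap D=S\}$ by
\[
Y\sqsubseteq Y'\quad\text{iff}\quad
Y\cap R_0\subseteq Y'\cap R_0\ \text{ and }\ Y\cap R_1\supseteq Y'\cap R_1.
\]
Then $\mathcal L$ contains a solution $S'$ on $D'$ such that $S'\sqsubseteq Y$ for
every $Y\in\mathcal L$ with $\gamma(Y)\cap D'\sqsubseteq Y$.
\end{lemma}

\begin{proof}
The order makes $\mathcal L$ a complete lattice. By~\eqref{local}, the function
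$g(Y)=\gamma(Y)\cap D'$ maps $\mathcal L$ to itself. We will show that it is
monotone. By the Knaster--Tarski theorem, its least fixpoint then has the required
properties.

Let $Y\sqsubseteq Y'$, and let $X_n$ be the stages of $\gamma(Y)$. We prove by
induction that $X_n\cap R_0\subseteq\gamma(Y')$. Take a rule with the head
in~$R_0$ whose body is satisfied by $(X_n,Y)$, and a literal $\no^kA$ in that body.
If $A\in D$ then $(\gamma(Y'),Y')$ satisfies this literal, because $Y$, $Y'$,
$\gamma(Y)$ and $\gamma(Y')$ all intersect~$D$ in~$S$. Otherwise there are three
cases.
\emph{Case 1:} $k=0$. Then $A\in X_n\cap R_0$, and $A\in\gamma(Y')$ by the
induction hypothesis.
\emph{Case 2:} $k=1$. Then $A\in R_1\setminus Y$, so that $A\notin Y'$.
\emph{Case 3:} $k=2$. Then $A\in R_0\cap Y$, so that $A\in Y'$.
Thus $(\gamma(Y'),Y')$ satisfies the body, and the head belongs to $\gamma(Y')$.

We have proved that $\gamma(Y)\cap R_0\subseteq\gamma(Y')$. The hypotheses are
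unchanged if we interchange $R_0$ with~$R_1$ and $Y$ with~$Y'$. Hence
$\gamma(Y')\cap R_1\subseteq\gamma(Y)$, and $g(Y)\sqsubseteq g(Y')$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Let $X=M\setminus\gamma(M)$. We construct a stable model in three steps.

\emph{Step 1.} Let $D_0$ be the set of atoms that do not depend on~$X$. It is
closed and disjoint from~$X$, and it contains all output atoms by (H1). By
Lemma~\ref{l:loose} and~\eqref{local}, $S_0=M\cap D_0$ is a solution on~$D_0$.

\emph{Step 2.} Let $D_1$ be the closed set obtained from $D_0$ by adding the atoms
reachable from~$\bot$. For $A\in D_1\setminus D_0$ there are walks from $\bot$
to~$A$ and walks from~$A$ to~$X$. By (H2), each walk of the first kind has the same
parity as each walk of the second kind. Place $A$ in $R_0$ or $R_1$ according to
this parity. If $A\edge{k}B$ with $A\in R_i$ and $B\in R_j$ then $j\equiv i+k$, so
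that Lemma~\ref{l:ext} applies to $D_0$, $D_1$ and~$S_0$.

Take $Y=M\cap D_1$. Then $\gamma(Y)\cap D_1=Y\setminus X$. Since the empty walk is
even, $X\cap D_1\subseteq R_0$, and consequently
$\gamma(Y)\cap D_1\sqsubseteq Y$. We obtain a solution $S_1$ on $D_1$ such that
\begin{equation}\label{direction}
S_1\cap D_0=M\cap D_0,\qquad S_1\cap R_0\subseteq M,\qquad
M\cap R_1\subseteq S_1.
\end{equation}
If $\no^kA$ occurs in a constraint then $A\in D_0$ or $A\in R_{k\bmod 2}$.
By~\eqref{direction}, if this literal is true in $S_1$ then it is true in~$M$.
Since $M$ violates no constraint, neither does any set that intersects $D_1$
in~$S_1$.

\emph{Step 3.} Consider the pairs $(D,S)$ such that $D\supseteq D_1$ is closed,
$S$ is a solution on~$D$, and $S\cap D_1=S_1$. Order them by extension: $(D',S')$
extends $(D,S)$ if $D\subseteq D'$ and $S'\cap D=S$. By~\eqref{local}, the union of
a nonempty chain is again such a pair. By Zorn's lemma there is a maximal pair
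$(D,S)$.

Assume that some atom of $\Gamma$ is outside~$D$. All such atoms depend on~$X$.
By (H3), there is $A\notin D$ such that $A\succ B$ holds for no $B\notin D$. Let
$D'$ consist of $D$ and the atoms reachable from~$A$. For each
$B\in D'\setminus D$, all walks from $A$ to~$B$ have the same parity. These
parities define a partition as required in Lemma~\ref{l:ext}. So $S$ extends to a
solution on~$D'$, which contradicts maximality.

It follows that $\gamma(S)=S$. By Step~2, $S$ violates no constraint and has the
same output atoms as~$M$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s:p1}

\begin{lemma}\label{l:ground}
Let $\Gamma$ be the grounding of $\Omega$ for $(v,\I)$, and let $M$ be a set of
precomputed output and private atoms.
\begin{itemize}
\item[(a)] $\I\cup M$ is a stable model of $v(\Pi)\cup\I$ iff $M$ is a stable model
of $\Gamma$.
\item[(b)] $(\I\cup M)^v\models C_\Omega$ iff $M$ is a supported model of $\Gamma$.
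\end{itemize}
\end{lemma}

\begin{proof}
(a) The antecedent of the $\tau$-translation of an instance is a conjunction of
finite disjunctions, and its consequent is $\bot$ or a finite conjunction. In the
logic of here-and-there, this formula is equivalent to the set of implications
obtained by choosing one term of each disjunction and one term of the consequent.
In the same logic, $F\to A\lor\neg A$ is equivalent to $F\land\neg\neg A\to A$.
Such replacements preserve stable models \citep{ferraris}. The only rules with
input atoms in the head are the facts~$\I$, so that input atoms in bodies can be
replaced by their truth values in~$\I$. What remains, apart from~$\I$, is~$\Gamma$.

(b) By the properties of $\val$, the interpretation $(\I\cup M)^\uparrow$ satisfies
$v(B_p)(\mathbf r)$ iff $\Gamma$ has a rule with the head $p(\mathbf r)$ whose body
is satisfied by $(M,M)$. Hence the completed definitions express that $T(M,M)=M$.
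In the same way, the other conjuncts of $C_\Omega$ express that $M$ violates no
constraint of~$\Gamma$.
\end{proof}

Conditions (b) and (c) of Theorem~\ref{t1} are equivalent by the definition
of~$\PP^v$. By Lemma~\ref{l:ground}, condition~(a) says that $\PP$ consists of $\I$
and the output atoms of a stable model of~$\Gamma$. Condition~(c) says the same
with ``supported'' in place of ``stable,'' because choosing values of the predicate
variables in $\comp[\Omega]$ amounts to choosing private atoms. Consequently, for
any io-program and input,
\begin{equation}\label{adequate}
\begin{array}{l}
\text{completion is adequate iff every supported model of the grounding}\\
\text{has the same output atoms as some stable model of the grounding.}
\end{array}
\end{equation}
Now let $\Omega$ be externally tight on $(v,\I)$, and let $M$ be a supported model
of~$\Gamma$. By Lemma~\ref{l:loose}, $M\setminus\gamma(M)$ is a subset of a
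harmless set, and so it is harmless. The Main Lemma provides the required stable
model. \qed

\section{Proof of Theorem~\ref{t2}}\label{s:p2}

The implication from (a) to (b) follows from Theorem~\ref{t1} and preservation
under homomorphic preimages. For the converse we construct counterexamples from
pieces of~$G$, treating its vertices as atoms of an elementary program. The
\emph{rule of} an edge $H\edge{k}A$ is $H\ar\no^kA$.

A \emph{trap} is a simple cycle or an infinite simple path of atoms, with all
labels~$0$. Atoms of a trap are loose. From every loose atom, a walk with all
labels~$0$ leads to a trap. A \emph{lasso} is a trap together with a simple path
of atoms, possibly empty, that meets the trap only at its last vertex.

Consider the rules of the edges of a lasso. Each atom of the lasso is the head of
exactly one of them. They have a unique stable model, in which the atoms of the
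trap are false, and a supported model in which these atoms are true. In both, the
values along the path are determined by going backward from the trap. We call them
the \emph{stable} and the \emph{spurious valuation} of the lasso. They disagree on
every atom of the lasso. If a larger program has no other rules with heads in the
lasso then, by~\eqref{local}, its stable models agree with the stable valuation.

Let $L$ be a literal whose atom belongs to a lasso, and let $A$ be an atom outside
the lasso. To \emph{guard} $A$ by~$L$ means the following. If $L$ is false in the
stable valuation, add the rule $A\ar L$. Otherwise, add $L$ to the body of every
rule with the head~$A$. Under the stable valuation, the guard does not affect the
disjunction of the bodies of the rules for~$A$. Under the spurious valuation, it
makes this disjunction a constant.

\begin{lemma}\label{l:counter}
If $G$ is not externally tight then there is a countable elementary
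program~$\Gamma$, with at most two literals in each body, such that
\begin{itemize}
\item its signed dependency graph has a homomorphism to $G$, and
\item some supported model of $\Gamma$ differs on output atoms from every stable
model of $\Gamma$.
\end{itemize}
If $G$ is finite then $\Gamma$ can be chosen finite, with the graph contained
in~$G$.
\end{lemma}

\begin{proof}
Let $X$ be the set of loose atoms. In Cases 2--4 below, $\Gamma$ will have a
supported model and no stable models.

\emph{Case 1:} (H1) fails. Then a trap is reachable from some output atom. A
shortest walk from that atom to the trap forms a lasso with it. Let $\Gamma$
consist of the rules of this lasso. The spurious valuation and the unique stable
model disagree on the output atom.

\emph{Case 2:} an odd closed walk passes through an atom that depends on~$X$. The
walk decomposes into simple cycles, and one of them, $K$, is odd. Some trap~$Z$ is
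reachable from~$K$. If $Z$ is infinite, replace it by a tail that is disjoint
from~$K$.

\emph{Case 2.1:} $Z$ is disjoint from $K$. Take a shortest walk from $K$ to $Z$,
and let $A\edge{k}B$ be its first edge. The rest of the walk forms with $Z$ a lasso
disjoint from~$K$. Let $\Gamma$ consist of the rules of $K$ and of the lasso, with
$A$ guarded by $\no^kB$. In a stable model the guard has no effect, so that every
atom of~$K$ has the same value as the body of its rule in~$K$. This is impossible,
because $K$ is odd. The spurious valuation fixes the value of~$A$, and it extends
to a supported model by going backward from $A$ along~$K$.

\emph{Case 2.2:} $Z$ is a cycle that meets $K$. The vertices of $Z$ divide $K$ into
segments, and one of them, $Q$, is odd. It leads from some $z\in Z$ to some
$z'\in Z$, possibly equal to~$z$, and has no interior vertices in~$Z$. Let $\Gamma$
consist of the rules of $Z$ and~$Q$. Only $z$ is the head of two rules. In a
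supported model, therefore, all atoms of~$Z$ have the same value as~$z$, and the
body of the first rule of~$Q$ is true iff $z'$ is false. So the atoms of $Z$ cannot
be false. Making them true gives the only supported model~$M$. Among the rules with
heads in~$Z$, only those of $Z$ have bodies that are true in~$M$. Since
$\gamma(M)\subseteq M$, it follows that $\gamma(M)$ contains no atom of~$Z$, and
$M$ is not stable.

\emph{Case 3:} (H2) fails, and Case~2 does not apply. Extend an odd walk from
$\bot$ to a loose atom, by edges labeled~$0$, until it reaches a trap~$Z$. We can
arrange that it meets $Z$ only at its last vertex. If $Z$ is infinite, replace $Z$
by a tail not yet visited, and prolong the walk to the beginning of that tail. If
$Z$ is a cycle, cut the walk at its first visit to~$Z$. The discarded part is even,
because it forms a closed walk with a part of~$Z$ and Case~2 does not apply. Next
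delete closed subwalks, which are even for the same reason.

We obtain an odd path consisting of an edge from $\bot$ followed by the path of a
lasso. Let $\Gamma$ consist of the rule of that edge, which is a constraint, and
the rules of the lasso. Since the path is odd, the body of the constraint is true
iff the atoms of~$Z$ are false. Hence the stable valuation violates the constraint,
and the spurious valuation is a supported model.

\emph{Case 4:} none of the above. Then (H3) fails, and $G$ is infinite because
Case~2 does not apply. We use a version of the paradox of \citet{yablo}. Let
$A_0\succ A_1\succ\cdots$ depend on~$X$, and take new atoms $y_0,y_1,\dots$, to be
mapped to $A_0,A_1,\dots$.

For all $i<j$ there is an odd walk from $A_i$ to~$A_j$. Copy it as a path from
$y_i$ to~$y_j$ with new interior atoms. For every~$i$ there is an infinite walk
from~$A_i$ whose labels are eventually~$0$. Copy it as an infinite simple path
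from~$y_i$, again with new atoms. Without its first edge, this path is a lasso;
let $L_i$ be the body of the rule of the first edge. Each new atom is classified as
output or private in the same way as its original. Let $\Gamma$ consist of the
rules of the finite paths and of the lassos, with each $y_i$ guarded by~$L_i$.
Sending copies to their originals is a homomorphism to~$G$.

In a stable model the guards have no effect, so that $y_i$ is true iff $y_j$ is
false for some $j>i$. If some $y_i$ is false then all later ones are true, which
makes $y_{i+1}$ false. If all of them are true then $y_0$ is false. Hence there are
no stable models. On the other hand, the spurious valuations of the lassos fix the
values of all~$y_i$. These determine the values on the finite paths, and the result
is a supported model.
\end{proof}

By~\eqref{adequate}, it remains to represent $\Gamma$ as a grounding. If $G$ is
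finite, rename the atoms of $\Gamma$ as symbolic constants; then $\Gamma$ is a
propositional \mg\ program and is its own grounding. In general, rename output
atoms as $o(n)$ and private atoms as $p(n)$, with numerals~$n$. When the numerals
are ignored, there are only finitely many forms of rules with at most two body
literals. For each form, introduce a separate input symbol~$r$ and a rule such as
\[
p(X)\ar\no\ o(Y)\land p(Z)\land r(X,Y,Z).
\]
Declare $o/1$ to be the output symbol. For the input that lists the tuples of
numerals occurring in the rules of~$\Gamma$ of each form, the grounding of this
io-program is~$\Gamma$. \qed

\section{Proof of Theorem~\ref{t3}}\label{s:p3}

We use three facts from computability theory.
\begin{itemize}
\item The set of $m$ such that the $m$-th computably enumerable binary relation on
$\mathbb N$ has no infinite walks is $\Pi^1_1$-complete
\citep[Chapter~16]{rogers}.
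\item There is a first-order formula $\varphi(m,\alpha,\beta)$ of arithmetic, with
set variables $\alpha$ and~$\beta$, such that
$\{m:\forall\alpha\,\exists\beta\,\varphi(m,\alpha,\beta)\}$ is $\Pi^1_2$-complete
\citep[Chapter~16]{rogers}.
\item Every computably enumerable relation is Diophantine \citep{matiyasevich}.
\end{itemize}
In the rules below, the comparison $U=|U|$ is understood to be included in the
body for every variable~$U$. It holds exactly for nonnegative numerals.

(a) The grounding is computably enumerable, uniformly in the program. So being
loose is a $\Sigma^1_1$ property, and so is depending on the set of loose atoms.
The class $\Sigma^1_1$ is closed under number quantifiers and existential set
quantifiers. Hence the existence of a loose atom and the failure of each of
(H1)--(H3) are $\Sigma^1_1$.

For hardness, choose a polynomial $f$ with integer coefficients such that $(x,y)$
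belongs to the $m$-th relation iff $f(m,x,y,\mathbf z)=0$ for some tuple
$\mathbf z$ of natural numbers. The signed dependency graph of the program
\[
p(X)\ar p(Y)\land f(m,X,Y,\mathbf Z)=0
\]
is a copy of that relation, with all labels~$0$. Make $p/1$ an output symbol. Then
each of the two tightness conditions says that the relation has no infinite walks.

(b) Being a supported model and being a stable model are arithmetical properties
of a set of atoms. By~\eqref{adequate}, adequacy is~$\Pi^1_2$.

For hardness, fix $m$. We may assume that $\varphi(m,\alpha,\beta)$ is built by
$\neg$, $\land$, $\exists$ from polynomial equations and from formulas
$U\in\alpha$, $U\in\beta$, where $U$ is a variable. Begin with the choice rules
$\{a(U)\}$ and $\{b(U)\}$. For each subformula~$\psi$, let $h_\psi$ be an atom with
a new predicate symbol whose arguments are the free number variables of~$\psi$.
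Add one rule with the head~$h_\psi$. If $\psi$ is atomic then its body is the
equation itself, $a(U)$, or~$b(U)$. If $\psi$ is $\neg\chi$, $\chi\land\chi'$ or
$\exists U\chi$ then its body is $\no\ h_\chi$, $h_\chi\land h_{\chi'}$ or
$h_\chi$, respectively.

This program is tight, so that its supported models are stable. For any extents
$\alpha,\beta\subseteq\mathbb N$ of $a$ and~$b$ it has exactly one of them. By
induction on~$\psi$, the extent of $h_\psi$ in that model is the relation defined
by~$\psi$. Now add the rules
\[
\mathit{ok}\ar h_\varphi,\qquad \mathit{ok}\ar\mathit{ok},\qquad
\ar\no\ \mathit{ok},
\]
and let $a/1$ be the only output symbol. The supported models are the previous ones
with $\mathit{ok}$ added, and such a model is stable iff it contains~$h_\varphi$.
Thus every $\alpha$ is the output of a supported model, and it is the output of a
stable model iff $\exists\beta\,\varphi(m,\alpha,\beta)$. By~\eqref{adequate},
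completion is adequate iff
$\forall\alpha\,\exists\beta\,\varphi(m,\alpha,\beta)$. \qed

\section{Proof of Theorem~\ref{t4}}\label{s:p4}

(a) Fix an input and a numbering. In this part, $p$ and $q$ range over the output
and private symbols of~$\Omega$. Code an atom $p(r_1,\dots,r_n)$ by the tuple
consisting of an index of~$p$ and the numbers of $r_1,\dots,r_n$. By G\"odel's
$\beta$-function lemma, finite sequences of such tuples can be coded by integers
so that their terms are first-order definable in arithmetic. Hence there is a
formula $\mathit{Prev}_p(S,K,\mathbf V)$, containing only arithmetic, comparisons
and~$e/2$, which says that $p(\mathbf V)$ is among the first~$K$ terms of the
sequence coded by~$S$. Let $X_K$ be the set of all atoms among these terms; it is
empty for $K\le0$.

Obtain $B'_p(S,K,\mathbf V)$ from $B_p(\mathbf V)$ by replacing every occurrence of
an atom $q(\mathbf U)$ that is not preceded by negation with
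$\mathit{Prev}_q(S,K,\mathbf U)$. As in Lemma~\ref{l:ground}(b), this formula holds
in $(\I\cup M)^v$ iff $p(\mathbf V)\in T(X_K,M)$. Let $W_\Omega$ be the
conjunction, over all~$p$, of the sentences
\begin{multline*}
\forall\mathbf V\Bigl(p(\mathbf V)\to\exists SK\Bigl(\mathit{Prev}_p(S,K,\mathbf V)
\land{}\\
\bigwedge_q\forall L\,\mathbf U\bigl(0\le L<K\land
\mathit{Prev}_q(S,L+1,\mathbf U)\to B'_q(S,L,\mathbf U)\bigr)\Bigr)\Bigr),
\end{multline*}
where $S$, $K$, $L$ are integer variables.

The second line says that $X_{L+1}\subseteq T(X_L,M)$ whenever $0\le L<K$. By
induction, this implies $X_K\subseteq\gamma(M)$. Conversely, rule bodies are
finite, so that every member of $\gamma(M)$ ends a finite sequence in which each
atom is derived from the earlier ones. By the monotonicity of~$T$, such a sequence
satisfies the second line. Thus $W_\Omega$ says that $M\subseteq\gamma(M)$. By
Lemmas~\ref{l:loose} and~\ref{l:ground}(b), $C_\Omega\land W_\Omega$ says that $M$
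is a stable model of the grounding. The assertion follows from
Lemma~\ref{l:ground}(a).

(b) Consider the program
\begin{align*}
r(X,Y)&\ar a(X)\land b(Y)\land\mathit{first}(X)\land\mathit{first}(Y),\\
r(X',Y')&\ar r(X,Y)\land s(X,X')\land s(Y,Y'),\\
r(X',Y')&\ar r(X,Y)\land\mathit{last}(X)\land\mathit{last}(Y)\land a(X')\land b(Y'),
\end{align*}
in which $r/2$ is the output symbol and the other symbols are input symbols. The
last rule is a form of saturation \citep{eiter}: it prevents the extent of~$r$ from
carrying information.

Assume that $F$ has the property in the statement, and let $k$ be its quantifier
rank. Up to equivalence, there are finitely many monadic second-order sentences of
rank at most~$k$ over a finite relational signature. Two structures satisfy the
same such sentences iff Duplicator wins the $k$-round monadic second-order game on
them \citep[Chapter~7]{libkin}. Choose $n$ greater than the number of classes of
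this equivalence for the signature $\{<,a,s,\mathit{first},\mathit{last}\}$.

The order has long runs, and $F$ mentions finitely many constants. So there are
symbolic constants $c_1<\dots<c_n<d_1<\dots<d_n$ such that the interval
$[c_1,d_n]$ contains neither numerals nor constants of~$F$. For $1\le i,j\le n$,
define $\PP_{ij}$ by the following extents: $a=\{c_1,\dots,c_i\}$,
$b=\{d_1,\dots,d_j\}$, $s$ is the union of the successor relations of these two
lists, $\mathit{first}=\{c_1,d_1\}$, $\mathit{last}=\{c_i,d_j\}$, and
$r=a\times b$.

The program has no negation, so that its only stable model for a given input is
its least model. The first two rules derive $r(c_l,d_l)$ for $l\le\min(i,j)$. If
$i=j$ then the third rule derives all of $a\times b$. If $i\neq j$ then it derives
nothing. Hence $\PP_{ij}$ is an io-model iff $i=j$.

Let $H$ be the interval $[c_1,c_n]$. The restriction of $\PP_{ij}^\uparrow$ to $H$
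depends only on~$i$, and its restriction to the complement of~$H$ depends only
on~$j$. By the choice of~$n$, there are $i\neq j$ such that Duplicator wins the
$k$-round game on the restrictions of $\PP_{ii}^\uparrow$ and $\PP_{ji}^\uparrow$
to~$H$. On the whole structures, let Duplicator follow this strategy inside~$H$ and
copy moves outside~$H$, splitting each set move into its two parts.

This strategy preserves all atomic formulas in the vocabulary of~$F$. Integer terms
and the constants of~$F$ have the same values in both structures, and these values
lie outside~$H$. A comparison between an element of $H$ and an element outside~$H$
depends only on the latter, because $H$ is an interval. The relation $s$ does not
connect $H$ with its complement, and $r$ is determined by $a$ and~$b$. Consequently
$\PP_{ii}^\uparrow$ and $\PP_{ji}^\uparrow$ agree on~$F$. But the first corresponds
to an io-model and the second does not. \qed

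\section{Conclusion}

Local tightness can be replaced by external tightness in the theorem on the
completion of io-programs, and no weaker graph condition preserved under
homomorphic preimages is sufficient. An exact criterion for individual programs
cannot be $\Pi^1_1$. For a description of io-models that needs no hypothesis, one
auxiliary binary predicate suffices and, under the usual order on terms, unary
predicates do not.

We have not determined the weakest condition on infinite graphs that is required
to be preserved only under passing to subgraphs. Cases 1--3 in the proof of
Lemma~\ref{l:counter} use subgraphs of~$G$, so that (H1), (H2) and the absence of
odd cycles depending on loose atoms remain necessary. But (H3) does not. It fails
for the graph with private atoms $z,y_0,y_1,\dots$ and the edges
\[
y_i\edge{1}y_{i+1},\qquad y_i\edge{2}y_{i+1},\qquad y_i\edge{0}z,\qquad
z\edge{0}z.
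\]
Yet every constraint-free program with these dependencies has a stable model: once
$z$ is given its least value, each $y_i$ is a function of $y_{i+1}$, and K\"onig's
lemma applies. The general question is related to the existence of kernels in
infinite digraphs without odd cycles; see \citet{walicki} for recent work on that
problem.

\end{document}
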